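\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amscd}
\usepackage[mathscr]{euscript}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{defin}[thm]{Definition}
\newcounter{steps}[thm]
\newtheorem{step}[steps]{Step}

\newcommand{\into}{\hookrightarrow}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bD}{{\mathbb D}}
\newcommand{\sC}{{\mathscr C}}
\newcommand{\sF}{{\mathscr F}}
\newcommand{\sG}{{\mathscr G}}
\newcommand{\sK}{{\mathscr K}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\on}{\operatorname}
\newcommand{\Ker}{\on{Ker}}
\newcommand{\Coker}{\on{Coker}}
\newcommand{\Cone}{\on{Cone}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Supp}{\on{Supp}}
\newcommand{\Image}{\on{Image}}
\newcommand{\gr}{\on{gr}}
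\newcommand{\id}{\on{id}}
\newcommand{\Pro}{\mathsf{Pro}}
\newcommand{\heart}{\heartsuit}
\renewcommand{\subset}{\subseteq}

\begin{document}

\frenchspacing

\title{Holonomic defect and integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Raskin's theorem that $D$-module operations
preserve holonomic defect. It comes down to one inequality between
dimensions of vector spaces. We also prove its main application, the left
$t$-exactness of $f_!$ for affine $f$, directly and without a coherence
hypothesis.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{}

A $D$-module on a smooth variety $X$ has \emph{holonomic defect $\delta$}
when its coherent submodules have singular support of dimension at most
$\dim X+\delta$. Raskin showed in \cite{raskin} Theorem 2.5.1 that
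pushforward, pullback and Verdier duality respect this condition. We give an
elementary proof of his result, which is Theorem \ref{t:hol} below. As in
\cite{raskin}, the varieties may be singular, and the complexes being pushed
or pulled need not be bounded or coherent.

The original proof has two halves. For open embeddings, it generalizes the
$b$-function lemma by twisting with $f^{\lambda}$ over $k(\lambda)$, using
the symmetry $\lambda\mapsto\lambda+1$, and then specializing $\lambda$. For
proper morphisms, it combines Kashiwara's estimate on singular support with
Gabber's involutivity theorem. Nagata compactification and resolution of
singularities (or alterations) join the two halves.

We replace all of this by Lemma \ref{l:main}. For a module over the Weyl
algebra, the lemma compares the growth of the kernel and cokernel of
$\partial_t$ with the growth of the module, by writing down an injective
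linear map.

\subsection{Affine morphisms}

The principal application in \cite{raskin} is Theorem 3.3.1 there: for $f$
affine, $f_!$ is left $t$-exact on coherent complexes. In Theorem
\ref{t:aff}, we obtain this for all complexes, using neither holonomic
defect nor duality. The argument is an application of the Artin--Rees
property and can be read on its own.

\subsection{Earlier work}

The method of counting growth over the Weyl algebra is due to Bernstein
\cite{bernstein-71}, \cite{bernstein-72}, who already used it to bound
underived direct and inverse images along maps of affine spaces. That work
is the closest to \S\ref{s:defect}, and we claim no novelty for the statement
of Lemma \ref{l:main}; for holonomic modules, see also \cite{bjork}
Chapter 1. The integration by parts in its proof is a version of
Wegschaider's trick from creative telescoping. Chyzak, Kauers and Salvy
apply that trick to non-holonomic ideals of operators with rational
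coefficients in \cite{cks} Theorem 3.

Our reduction to a coordinate projection follows the usual treatment of
holonomic modules, as in \cite{htt} \S 3.2. There, the projection is then
exchanged for a restriction by Fourier transform, the restriction is
expressed through a localization, and a filtration of small growth is
constructed on the localization. We need none of these three steps. The
contribution of \S\ref{s:defect} is to treat the projection by a direct
count, and to observe that this count gives all of Raskin's theorem.

In \S\ref{s:coh}, we combine the theorem of Northcott and McKerrow on inverse
polynomials (\cite{northcott}, \cite{mckerrow}) with the standard
presentation of a module over an Ore extension (\cite{mr} \S 7.5). We reprove
both. We have not seen them used for this purpose before.

\subsection{Notation}\label{ss:notation}

Our conventions are those of \cite{raskin}. Varieties are reduced, separated
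and of finite type over a field $k$ of characteristic zero. The DG category
$D(X)$ of $D$-modules on $X$ carries its usual $t$-structure, with heart
$D(X)^{\heart}$. A complex is \emph{coherent} if it is bounded with coherent
cohomology, and $\bD$ is Verdier duality on such complexes.

Of the functors $f_{*,dR}$ and $f^!$, we use compatibility with composition,
base change, and the following foundational facts.

For an open embedding $j$, the functor $j^!$ is $t$-exact, with right adjoint
$j_{*,dR}$. For a closed embedding $i$, the functor $i_{*,dR}$ is $t$-exact,
with right adjoint $i^!$, and $i^!i_{*,dR}=\id$. Both $j^!$ and $i_{*,dR}$
preserve coherence and commute with $\bD$. When $i$ and $j$ are
complementary, there is an exact triangle:
\begin{equation}\label{eq:triangle}
i_{*,dR}i^!\sF\to\sF\to j_{*,dR}j^!\sF\xrightarrow{+1}.
\end{equation}
For an open cover $X=U\cup V$, there is the Mayer--Vietoris triangle:
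\begin{equation}\label{eq:mv}
\sF\to j_{U,*,dR}(\sF|_U)\oplus j_{V,*,dR}(\sF|_V)\to
j_{U\cap V,*,dR}(\sF|_{U\cap V})\xrightarrow{+1}.
\end{equation}

Finally, $D(\bA^n)$ is the derived category of left modules over the Weyl
algebra $A_n$, which is Noetherian and has finite global dimension. Here
$\bD N=R\Hom_{A_n}(N,A_n)[n]$, with sides exchanged by the anti-involution
$x_i\mapsto x_i$, $\partial_i\mapsto-\partial_i$. We write $t$ for the last
coordinate on $\bA^{n+1}$, $\partial$ for $\partial_t$, and
$p:\bA^{n+1}\to\bA^n$ for the projection forgetting $t$. With
$N[t]=k[t]\otimes_k N$, we have:
\begin{equation}\label{eq:p}
p_{*,dR}M=\Cone(\partial:M\to M),\qquad p^!N=(N[t])[1].
\end{equation}

\section{Holonomic defect}\label{s:defect}

\subsection{}

We recall the definition from \cite{raskin} and state the theorem. We then
express the definition in terms of growth, prove the main lemma, and deduce
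the theorem from it.

\subsection{The definition}\label{ss:def}

Fix an integer $\delta\geq 0$. For coherent $\sF\in D(X)^{\heart}$, the
$\delta$th step of the Gabber--Kashiwara--Sato filtration is:
\[
F_{\delta}\sF=\Image\big(H^0(\bD\tau^{\geq-\delta}\bD\sF)\to\sF\big).
\]
For arbitrary $\sF\in D(X)^{\heart}$, it is the union of the $F_{\delta}\sF'$
over the coherent submodules $\sF'\subset\sF$.

\begin{defin}
A module $\sF$ has \emph{holonomic defect $\delta$} (briefly, \emph{defect
$\delta$}) when $F_{\delta}\sF=\sF$. A complex has defect $\delta$ when each
of its cohomology modules does.
\end{defin}

On smooth varieties, this is known to agree with the description by singular
support in the introduction. We will not use that description.

By \S\ref{ss:notation}, open restriction and closed pushforward commute with
$F_{\delta}$. So having defect $\delta$ is a Zariski local condition, and for
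a closed embedding $i$, a complex $\sF$ has defect $\delta$ if and only if
$i_{*,dR}\sF$ does.

\subsection{}

Here is the result to be proved.

\begin{thm}[Raskin]\label{t:hol}
Let $f:X\to Y$ be a morphism of varieties, and suppose that $\sF\in D(X)$
and $\sG\in D(Y)$ have holonomic defect $\delta$. Then so do $f_{*,dR}\sF$
and $f^!\sG$. If $\sF$ is coherent, so does $\bD\sF$.
\end{thm}

\subsection{Growth}

Let $B^n_r\subset A_n$ be the span of the monomials of total degree $\leq r$
in the $x_i$ and $\partial_i$. This is the Bernstein filtration, and
$S=\gr A_n$ is a polynomial ring in $2n$ variables. For any $A_n$-module
$M$, let $d(M)$ be the infimum of the integers $d$ such that:
\[
\dim_k B^n_r\,m=O(r^d)\quad\text{for each } m\in M.
\]
The implied constant may depend on $m$. It suffices to test this on
generators, since $B^n_rB^n_s\subset B^n_{r+s}$.

We use two basic consequences of the theory of Hilbert polynomials
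(\cite{bjork} Chapter 1). First, if $M$ is finitely generated, then
$d(M)=\dim\Supp(\gr M)$ for any good filtration. Second,
$d(M)=\max\{d(M'),d(M/M')\}$ for any submodule $M'\subset M$. The latter is
usually stated for finitely generated $M$; the general case follows by
applying it to each cyclic submodule of $M$.

\subsection{Verdier duality}\label{ss:duality}

The next statement and its proof are classical; compare \cite{bjork}
Chapter 2 and \cite{htt} Appendix D.

\begin{prop}\label{p:growth}
An $A_n$-module $M$ has defect $\delta$ if and only if $d(M)\leq n+\delta$.
Coherent complexes of defect $\delta$ on $\bA^n$ are stable under $\bD$.
\end{prop}

\begin{proof}
Let $N$ be a finitely generated module with a good filtration. Lift a finite
graded free resolution of $\gr N$ to a filtered free resolution $P$ of $N$.
Then $\gr\Hom_{A_n}(P,A_n)=\Hom_S(\gr P,S)$, so $\Ext^i_{A_n}(N,A_n)$ has a
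good filtration whose associated graded is a subquotient of
$\Ext^i_S(\gr N,S)$. As $S$ is regular, the latter module is supported in
codimension $\geq i$, and it vanishes when $i$ is less than the codimension
$2n-d(N)$ of $\Supp(\gr N)$. Taking $i=n-\ell$ gives:
\begin{equation}\label{eq:ext}
d(H^{-\ell}\bD N)\leq n+\ell,\qquad\text{and}\qquad
H^{-\ell}\bD N=0\ \text{ for }\ \ell>d(N)-n.
\end{equation}

Let $\sC$ consist of the coherent complexes whose cohomology modules have
$d\leq n+\delta$. It is closed under shifts and cones. By the first half of
\eqref{eq:ext}, $\tau^{\geq-\delta}\bD N$ always lies in $\sC$. If
$d(N)\leq n+\delta$, the second half gives $\tau^{\geq-\delta}\bD N=\bD N$,
so $F_{\delta}N=N$ and $\bD N\in\sC$. By d\'evissage, $\bD$ preserves $\sC$.

It follows that for every finitely generated $N$, the module $F_{\delta}N$
is a quotient of $H^0$ of an object of $\sC$, and so has $d\leq n+\delta$.
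Passing to unions, $F_{\delta}M$ is the largest submodule of $M$ with
$d\leq n+\delta$. This proves the first assertion, and the second is the
stability of $\sC$ under $\bD$.
\end{proof}

By \S\ref{ss:def}, defect on any variety can be tested by restricting to
affine opens and embedding these in affine spaces. The proposition therefore
proves the duality statement in Theorem \ref{t:hol}. It also shows that, on
any variety, complexes of defect $\delta$ are closed under shifts and cones.

\subsection{Integration along a line}

The rest of the theorem depends on the following count.

\begin{lem}\label{l:main}
Let $M$ be an $A_{n+1}$-module, and let $H$ be the kernel or the cokernel of
$\partial:M\to M$, regarded as an $A_n$-module. Then $d(H)\leq d(M)-1$.
\end{lem}

\begin{proof}
Let $h\in H$ be represented by $m\in M$, and fix $r\geq 0$. For the kernel,
put $z=t$ and $V=B^n_r\,h$. For the cokernel, put $z=\partial$ and choose a
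subspace $V\subset B^n_r\,m$ mapping isomorphically onto $B^n_r\,h$. We claim
that the linear map:
\[
V^{\oplus(r+1)}\to B^{n+1}_{2r}\,m,\qquad
(v_0,\ldots,v_r)\mapsto\sum_{i=0}^r z^iv_i
\]
is injective. Suppose that $\sum z^iv_i=0$, with some $v_i$ non-zero.

For the kernel, let $e$ be the largest index with $v_e\neq 0$. As $\partial$
kills each $v_i$, applying $\partial^e$ to the relation gives $e!\,v_e=0$, a
contradiction.

For the cokernel, let $e$ be the smallest index with $v_e\neq 0$. For
$q\in k[t]$ and $u\in M$, we can integrate by parts:
$q\,\partial u\equiv-q'u \pmod{\partial M}$. Therefore:
\[
0=\sum_{i\geq e}t^e\partial^iv_i\equiv(-1)^e\,e!\,v_e\pmod{\partial M}.
\]
This is again a contradiction, because $V\cap\partial M=0$.

The claim yields:
\[
(r+1)\dim_k B^n_r\,h\ \leq\ \dim_k B^{n+1}_{2r}\,m.
\]
If the right hand side is $O(r^d)$, then $\dim_k B^n_r\,h=O(r^{d-1})$.
\end{proof}

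\subsection{Pushforward and pullback}\label{ss:proj}

We complete the proof of Theorem \ref{t:hol}, starting with the projection
$p:\bA^{n+1}\to\bA^n$. For any complex $M$, \eqref{eq:p} gives exact
sequences:
\[
0\to\Coker(\partial|_{H^iM})\to H^i(p_{*,dR}M)\to
\Ker(\partial|_{H^{i+1}M})\to 0.
\]
So $p_{*,dR}$ preserves defect $\delta$, by Lemma \ref{l:main} and
Proposition \ref{p:growth}.

The same holds for $p^!$. Indeed, the functor $N\mapsto N[t]$ is exact, the
module $N[t]$ is generated by $N$, and
$B^{n+1}_r\,m\subset\sum_{i=0}^r t^iB^n_r\,m$ for $m\in N$. Hence
$d(N[t])\leq d(N)+1$.

\subsection{}

Suppose that $X$ and $Y$ are affine. Choose closed embeddings
$b:Y\into\bA^n$ and $a_0:X\into\bA^s$. Then $a=(bf,a_0)$ is a closed
embedding, and we have a commutative square:
\begin{equation}\label{eq:square}
\begin{CD}
X @>a>> \bA^{n+s}\\
@VfVV @VV{\pi}V\\
Y @>b>> \bA^n
\end{CD}
\end{equation}
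in which $\pi$ is a composite of $s$ projections as in \S\ref{ss:proj}. Thus
$b_{*,dR}f_{*,dR}\sF=\pi_{*,dR}a_{*,dR}\sF$ has defect $\delta$, and so does
$f_{*,dR}\sF$ by \S\ref{ss:def}.

This case includes the embedding of a basic open subset, and so gives the
generalized $b$-function lemma, \cite{raskin} Lemma 2.7.1.

\subsection{}\label{ss:push}

For an arbitrary pushforward, locality lets us take $Y$ affine. We induct on
the number $c$ of affine opens needed to cover $X$, the case $c\leq 1$ being
settled. Write $X=U\cup V$, with $U$ affine and $V$ a union of $c-1$ affine
opens. As $X$ is separated, $U\cap V$ is also a union of $c-1$ affine opens.
Applying $f_{*,dR}$ to \eqref{eq:mv} completes the induction.

\subsection{}

For pullback, locality lets us take both $X$ and $Y$ affine. In the notation
of \eqref{eq:square}, the complex $\sK=\pi^!b_{*,dR}\sG$ has defect $\delta$
by \S\ref{ss:proj}, and $a^!\sK=f^!b^!b_{*,dR}\sG=f^!\sG$. If $j$ is the open
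embedding complementary to $a$, then \eqref{eq:triangle} reads:
\[
a_{*,dR}f^!\sG\to\sK\to j_{*,dR}j^!\sK\xrightarrow{+1}.
\]
The third term has defect $\delta$ by \S\ref{ss:push}. Hence so does the
first, and therefore so does $f^!\sG$. This proves Theorem \ref{t:hol}. \qed

\section{Cohomological bounds}\label{s:coh}

\subsection{}

We turn to the left $t$-exactness of $f_!$. Once more, the only case with
content is the projection $p$. This time we study what $p^!$ does to
injective modules.

\subsection{Pro-categories}\label{ss:pro}

As in \cite{raskin}, we define $f_!:\Pro(D(X))\to\Pro(D(Y))$ as the left
adjoint of $f^!$. It commutes with cofiltered limits. Truncations of
pro-objects are computed termwise, and
$\Pro(D(X))^{\geq 0}=\Pro(D(X)^{\geq 0})$. So left $t$-exactness of $f_!$ can
be tested on objects of $D(X)^{\geq 0}$.

A pro-object $\sK=\lim_{\alpha}\sK_{\alpha}$ on $Y$ lies in degrees $\geq 0$
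provided that every map from $\sK$ to an object of $D(Y)$ factors through an
object of $D(Y)^{\geq 0}$. Indeed, all the projections
$\tau^{<0}\sK\to\tau^{<0}\sK_{\alpha}$ are then null, which forces
$\tau^{<0}\sK=0$.

\subsection{Injective modules}

The following takes the place of Lemma \ref{l:main}.

\begin{lem}\label{l:inj}
If $J$ is an injective $A_n$-module, then $J[t]$ has injective dimension
$\leq 1$ over $A_{n+1}$.
\end{lem}

\begin{proof}
Put $W=A_{n+1}$ and $R=A_n[\partial]\subset W$. The ring $R$ is Noetherian,
and $\partial$ is central in it.

\begin{step}
We show that $J[t]$ is injective over $R$; this is the theorem of Northcott
and McKerrow. Taylor expansion identifies $J[[t]]$ with the coinduced module
$\Hom_{A_n}(R,J)$, which is injective over $R$. Its submodule $J[t]$ consists
of the elements killed by a power of $\partial$.

We check Baer's criterion. Let $\fa\subset R$ be a left ideal and
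$\varphi:\fa\to J[t]$ an $R$-linear map. Since $\fa$ is finitely generated,
$\varphi(\partial^e\fa)=0$ for some $e$. Choose $c$ at which the increasing
chain of left ideals $\{Q\in R\mid\partial^cQ\in\fa\}$ has stabilized. Then:
\[
\fa\cap\partial^{e+c}R\subset\partial^e\fa\subset\Ker\varphi.
\]
So $\varphi$ extends to a map on $\fa+\partial^{e+c}R$ that kills
$\partial^{e+c}R$, and from there to a map $R\to J[[t]]$. The image of $1$ is
killed by $\partial^{e+c}$, so this extension takes values in $J[t]$.
\end{step}

\begin{step}
Every $W$-module $M$ fits into an exact sequence of $W$-modules:
\[
0\to W\otimes_RM
\xrightarrow{\ w\otimes m\,\mapsto\,wt\otimes m-w\otimes tm\ }
W\otimes_RM\to M\to 0.
\]
The first map is well defined because $[R,t]\subset R$. Exactness holds
because $W=\bigoplus_i t^iR$, which identifies the sequence with the standard
presentation of the $k[t]$-module $M$ by $k[t]\otimes_kM$. As $W$ is a free
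right $R$-module, Step 1 gives:
\[
\Ext^i_W(W\otimes_RM,J[t])=\Ext^i_R(M,J[t])=0\quad\text{for } i>0.
\]
Hence $\Ext^i_W(M,J[t])=0$ for $i>1$. \qedhere
\end{step}
\end{proof}

\subsection{Affine morphisms}

Restricted to coherent complexes, the next result is \cite{raskin}
Theorem 3.3.1.

\begin{thm}\label{t:aff}
If $f:X\to Y$ is an affine morphism of varieties, then
$f_!:\Pro(D(X))\to\Pro(D(Y))$ is left $t$-exact.
\end{thm}

\begin{proof}
We treat $p$ first. The passage to general $f$ in Steps 2 and 3 follows the
reductions in \cite{raskin}.

\begin{step}
Let $\sF\in D(\bA^{n+1})^{\geq 0}$ and $\sG\in D(\bA^n)$. Represent $\sG$ by
a complex $J$ of injective modules, and let $J'\subset J$ be the subcomplex
formed by the terms of degree $\geq 0$. By \S\ref{ss:pro}, it suffices to
show that every map $p_!\sF\to J$ factors through $J'$. By adjunction, this
will follow if every map $\sF\to p^!(J/J')=C[1]$ is null, where
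$C=(J/J')[t]$.

The terms of $C$ lie in degrees $\leq-1$. Embed $C$ in a complex $I$ of
injective modules in the same range of degrees. (Choose injective hulls
$C^i\subset E^i$, take $I^i=E^i\oplus E^{i+1}$ with differential
$(u,v)\mapsto(v,0)$, and send $u\in C^i$ to $(u,du)$.) By Lemma \ref{l:inj},
the terms of $I/C$ are injective. Therefore:
\[
C[1]\simeq\Cone(I\to I/C)
\]
is represented by a complex of injective modules in degrees $\leq-1$.

Over a ring of finite global dimension, acyclic complexes of injective
modules are contractible, so every complex of injective modules is
K-injective. Thus any map from $\sF$ to this cone in the derived category
comes from a chain map. But $\sF$ is represented by a complex with terms in
degrees $\geq 0$, and the only chain map from it to the cone is zero.
\end{step}

\begin{step}
If $X$ and $Y$ are affine, \eqref{eq:square} gives
$b_{*,dR}f_!=\pi_!a_{*,dR}$, which is left $t$-exact by Step 1. On
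pro-objects, $b_{*,dR}$ is $t$-exact, and it is conservative because
$b^!b_{*,dR}=\id$. So $f_!$ is left $t$-exact.
\end{step}

\begin{step}
In general, base change says that $f^!$ commutes with pushforward from open
subsets of $Y$. Passing to left adjoints, $f_!$ commutes with restriction to
them. So for $\sF$ in degrees $\geq 0$, Step 2 shows that $f_!\sF$ is in
degrees $\geq 0$ on each affine open of $Y$.

The triangle \eqref{eq:mv} is functorial, so it extends to pro-objects, and
pushforward along an open embedding is left $t$-exact. Therefore a
pro-object that is in degrees $\geq 0$ on two open sets is so on their
union. Induction over a finite affine cover of $Y$ finishes the proof.
\qedhere
\end{step}
\end{proof}

\end{document}
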